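# Finite dimensional spherical representations of DAHA in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite dimensional simple quotients of the polynomial representation of a double affine Hecke algebra over an algebraically closed field of any characteristic, when $q$ is not a root of unity. For equal parameters the answer is an explicit list. For arbitrary parameters it is geometric, and we give a numerical criterion for the evaluation pairing to have finite rank.

## Introduction

A module over a double affine Hecke algebra (DAHA) is *spherical* if it is a quotient of the polynomial representation. Varagnolo and Vasserot [VV, thm. 2.8.1] determined the finite dimensional simple spherical modules that come from the rational DAHA, over $\mathbb C$ and for equal parameters. There is one exactly when the parameter has the right sign and its denominator $m$ is an elliptic number of the Weyl group.

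For the rational DAHA, Etingof [E2] extended this to all finite Coxeter groups and all parameters, and Griffeth and Juteau [GJ] to complex reflection groups. For the DAHA itself, Etingof [E1] obtained the other spherical modules from root subsystems of maximal rank, for complex parameters that admit a degeneration. See also [C1], [C2], [Kas], [OS].

These results are in characteristic zero. In characteristic $p>0$ the rational DAHA is finite over its center, so all its simple modules are finite dimensional, and it no longer controls the DAHA. We treat the DAHA directly, in any characteristic $p\ge0$, and prove three results.

The first concerns the quotient $L_\rho$ of the polynomial representation by the radical of Cherednik's evaluation pairing. It replaces the module coming from the rational DAHA. Theorem 2.1.1 decides when it is finite dimensional, for all parameters and all affine root systems, including $C^\vee C_n$. For equal parameters, elliptic numbers give way to *$p$-elliptic* numbers. These are the $m$ such that some $mp^j$ is elliptic, together with one extra family in type $D$ for $p=2$.

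The second, Theorem 3.3.1, classifies all finite dimensional simple spherical modules in the same generality. It is stated in terms of Euler characteristics modulo $p$ of coherent sheaves on Hessenberg varieties.

The third and main result, Theorem 4.2.1, makes this explicit for equal parameters. The modules correspond to certain $\mathbb Z/m$-gradings of root subsystems of maximal rank. On each irreducible component the grading is either principal, with $m$ a $p$-elliptic number, or sporadic. The sporadic gradings are:

- a family in type $B$ and a family in type $D$, for $p=2$;
- four gradings in types $E_7$ and $E_8$, for $p=2,3$.

We also prove [VV, conj. 3.3.3], the hypothesis of [VV, thm. 3.3.6], and use it to decide when $L_\rho$ is simple for elliptic $m$.

Several ideas come from earlier work.

- Cherednik [C2] detects the radical by evaluating Macdonald polynomials of large weight. Section 2 develops this idea.
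- The action on affine Springer fibers is from [V], [VV]. See [OY] for the role of Euler classes and [HKW] for representations other than the adjoint one.
- The geometry for unequal parameters follows Kato [Kat] and Antor [An].
- The index we use is that of [ELW].
- For $p=0$ our gradings are the stable gradings classified in [RLYG]. Our condition for $p>0$ resembles the cuspidality criterion for the modular Steinberg character in [GHM].

Two things are not done here. If $q$ is a root of unity, all simple spherical modules are finite dimensional, and we do not classify them. For unequal parameters or twisted root systems, Theorem 3.3.1 is complete but is not a list.

**Question.** What is the analogue of the list in 4.2.1 for unequal parameters?

## Notation

Let $k$ be an algebraically closed field of characteristic $p\ge0$. For an integer $j\neq0$, let $j_p$ be the largest power of $p$ dividing $j$. If $p=0$, powers of $p$ are read as $1$ and $p$-groups are trivial.

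We write $G_0(Y)$ for the Grothendieck group of coherent sheaves on $Y$. If $Y$ is proper over a field, its *index* $\operatorname{ind}(Y)$ is the gcd of the Euler characteristics of its coherent sheaves. The empty scheme has index $0$.

Let $\zeta$ be a primitive complex $m$-th root of unity. We use two results of Springer [S1, thm. 3.4, 4.2] on a Weyl group.

(S1) The maximal $\zeta$-eigenspaces of its elements are conjugate. Their dimension is the number of degrees divisible by $m$.

(S2) The elements with a regular $\zeta$-eigenvector, if any, form one conjugacy class and have order $m$. Their $\zeta$-eigenspaces are maximal. The order of their centralizers is the product of the degrees divisible by $m$.

In the situation of (S2), $m$ is *regular*. It is *elliptic* if these elements also fix no nonzero vector. The elliptic numbers are listed in [VV, sec. 1.1].

## Contents

1. DAHA's and spherical modules
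2. The radical of the evaluation pairing
3. Spherical modules and Hessenberg varieties
4. Equal parameters and graded Lie algebras
5. Computations

## 1. DAHA's and spherical modules

### 1.1. Reminder on DAHA's

Let $\Delta\subset V^*$ be a reduced irreducible root system of rank $n$, with $V$ Euclidean. Let $W_0$ be its Weyl group and $\omega_1,\dots,\omega_n\in V$ its fundamental coweights. Let $\delta$ be the constant function $1$ on $V$, and set
$$S=\{\alpha+jr_\alpha\delta;\ \alpha\in\Delta,\ j\in\mathbb Z\}.$$
Here either $r_\alpha=1$ for all $\alpha$ (the untwisted case), or $r_\alpha=|\alpha|^2/|\alpha_{\rm short}|^2$. We write $\bar a$ for the gradient of an affine function $a$. Let $A$ be the fundamental alcove and $a_0,\dots,a_n$ the simple affine roots.

Fix a $W_0$-stable lattice $\Lambda\subset V$ containing the vectors $r_\alpha\check\alpha$, with $\alpha(\Lambda)\subset r_\alpha\mathbb Z$. Put $W=W_0\ltimes\Lambda$, and let $\Omega$ be the stabilizer of $A$. Fix a lattice $X$ between the root and weight lattices, and an even integer $e>0$ with $eX(\Lambda)\subset\mathbb Z$. Then $W$ acts on $\tilde X=X\oplus\mathbb Z\delta/e$.

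Fix $q^{1/e}\in k^\times$ **which is not a root of unity**. Put
$$T=\{x\in\operatorname{Hom}(\tilde X,k^\times);\ x(\delta/e)=q^{1/e}\},\qquad P=k[T].$$
Let $e^\mu\in P$ be the function $x\mapsto x(\mu)$. The stabilizer $W_x$ of $x\in T$ contains no nontrivial translation, so it is finite.

For $a\in S$ set $n_a=1-t_a^{-1}e^a$. If $S$ is untwisted of type $C_n$ and $X=\mathbb Z^n$, we also allow
$$n_a=(1-t_a^{-1}e^{a/2})(1-t_a'^{-1}e^{a/2})$$
for the long roots. This is type $C^\vee C_n$. The parameters $t_a,t'_a\in k^\times$ are $W$-invariant and otherwise arbitrary. For each factor $1-t^{-1}e^b$ of $n_a$, we call $(b,t)$ a *label* of $a$. Put
$$c_a=n_a/(1-e^a),\qquad D_a=c_a(s_a-1),\qquad T_i=1+D_{a_i}.$$

Let $H\subset\operatorname{End}_k(P)$ be generated by $P$, $\Omega$ and $T_0,\dots,T_n$. It is the DAHA in its polynomial representation, see [M, ch. 4]. The $T_i$ satisfy quadratic and braid relations, so $T_w$ is defined for $w\in W$. We have $H=\sum_wPT_w$ and
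$$T_w\in c_ww+\sum_{u<w}k(T)\,u,\qquad T_wf\in(wf)T_w+\sum_{u<w}PT_u\quad(f\in P).\tag{1.1.1}$$
Here $c_w$ is the product of the $c_a$ with $a>0$ on $A$ and $a<0$ on $wA$.

*Equal parameters* means that $S$ is untwisted and $n_a=1-t^{-1}e^a$ for all $a$. Our $t$ is then the $t^2$ of [VV], and $P$ is their $\mathbf P_X$. Cherednik's duality exchanges their two polynomial representations, so it suffices to treat $P$.

### 1.2. Spherical modules

A spherical module is a quotient of $P$ by an $H$-stable ideal. Its support is the zero set of this ideal. The finite dimensional spherical modules are dual to the finite dimensional submodules of the right $H$-module $P^*$.

Call a linear form on $P$ a *distribution* if it kills an ideal of finite codimension. Let $ev_y$ be the evaluation at $y$. A nonzero $P$-module of distributions supported at $y$ contains $ev_y$. This gives the following.

**1.2.1. Lemma.** *Let $D\subset P^*$ be a submodule consisting of distributions. A point $y$ is in the support of $D$ iff $ev_yH\subset D$. In particular, a finite dimensional simple spherical module is dual to $ev_yH$ for each $y$ in its support.*

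## 2. The radical of the evaluation pairing

### 2.1. A criterion for finite dimension

Choose a label $(b_i,t_i)$ of $a_i$ for $i=1,\dots,n$, and a point $\rho\in T$ with $\rho(b_i)=t_i$. Let $L_\rho$ be the quotient of $P$ by the largest submodule killed by $ev_\rho$. This submodule is the radical of the evaluation pairing. The module $L_\rho$ is finite dimensional iff $ev_\rho H$ is.

Let $ht$ be the linear form on $\tilde X$ with $ht(b_i)=1$ and $ht(\delta)=0$. Let $S_i$ be the set of positive affine roots $a$ with $\bar a(\omega_i)<0$. Put
$$\nu_i=\sum_{\substack{(b,t)\text{ label of }a\in S_i\\ \rho(b)=t}}(1-ht\,b)_p\ -\sum_{\substack{a\in S_i\\ \rho(a)=1}}(ht\,a)_p .$$
Both sums are finite, because $q$ is not a root of unity.

**2.1.1. Theorem.** *We have $\nu_i\ge0$. The module $L_\rho$ is finite dimensional iff $\nu_i>0$ for $i=1,\dots,n$.*

*Proof :* We first deform. Put $O=k[[z]]$, and fix an integer $M>0$ with $M\,ht(X)\subset\mathbb Z$. Multiply all the parameters $t_a,t'_a$ by $(1+z)^M$, and set
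$$\tilde\rho(\mu)=\rho(\mu)(1+z)^{M\,ht(\mu)}.$$
No affine root takes the value $1$ at $\tilde\rho$, and the stabilizer of $\tilde\rho$ in $W$ is trivial. Put $\phi_w=ev_{\tilde\rho}T_w$. It is an $O$-valued linear form on $P\otimes O$.

Let $W^+$ be the set of $w$ such that $wA$ is dominant. These are the shortest elements of the cosets $W_0w$. For $i\ne0$ we have $n_{a_i}(\tilde\rho)=0$, hence $ev_{\tilde\rho}T_i=ev_{\tilde\rho}$. So $\phi_w$ depends only on $W_0w$, and the reductions $\bar\phi_w$ modulo $z$, for $w\in W^+$, span $ev_\rho H$.

Let $w\in W^+$. By the second formula in 1.1.1, the span of the $\phi_u$ with $u\in W^+$, $u\le w$, is $P$-stable, and its weights are among the corresponding points $u^{-1}\tilde\rho$. The first formula then gives
$$\phi_w=c_w(\tilde\rho)\,ev_{w^{-1}\tilde\rho}+\sum_{u\in W^+,\ u<w}r_u\,ev_{u^{-1}\tilde\rho},\qquad r_u\in k((z)).\tag{2.1.2}$$

Now let $w$ be the translation by $j\omega_i\in\Lambda$, with $j$ large. We claim that
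$$u\in W^+,\quad u\le w,\quad u^{-1}\rho=w^{-1}\rho\quad\Longrightarrow\quad u=w.$$
Write $u=gw$, with $g$ in the finite group $W_\rho$. Let $\bar g$ be the linear part of $g$. The alcove $uA=gA+j\bar g\omega_i$ is dominant and $j$ is large, so $\bar g\omega_i=\omega_i$. Since $g$ has a fixed point, $g(0)$ is orthogonal to $\omega_i$. Thus
$$|u(0)|^2=|g(0)|^2+|w(0)|^2.$$
On the other hand $u\le w$ implies $|u(0)|\le|w(0)|$, because reflecting a point in a wall that separates it from $0$ does not increase its norm. So $g\in W_0$, and $u=w$.

By the claim, there is $f\in P\otimes O$ which equals $1$ at $w^{-1}\tilde\rho$ and vanishes at the other points in 2.1.2. Then
$$c_w(\tilde\rho)\,ev_{w^{-1}\tilde\rho}=\phi_wf\ \in\ \phi_w+\sum_{u<w}O\phi_u.\tag{2.1.3}$$
Evaluating at $1$ gives $c_w(\tilde\rho)\in O$. For $\xi\in k^\times$ and $l\ne0$, the valuation of $1-\xi(1+z)^l$ is $l_p$ if $\xi=1$, and $0$ otherwise. As $j$ grows, the roots occurring in $c_w$ exhaust $S_i$. So $c_w(\tilde\rho)$ has valuation $M_p\nu_i$, and $\nu_i\ge0$.

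If $\nu_i=0$, then 2.1.3 shows that $ev_{w^{-1}\rho}\in ev_\rho H$ for infinitely many $j$. So $L_\rho$ is infinite dimensional.

Assume that $\nu_i>0$ for all $i$, and fix such a translation $w_i$ for each $i$. By 2.1.3, $\bar\phi_{w_i}$ is a combination of the $\bar\phi_u$ with $u<w_i$. For all but finitely many $w\in W^+$, the alcove $wA$ lies in the translate of the dominant chamber by some $w_i$. Every wall separating $A$ from $w_iA$ then separates $A$ from $wA$. Hence $w=w_iw'$ with lengths adding. So $\bar\phi_w=\bar\phi_{w_i}T_{w'}$ is a combination of the $\bar\phi_u$ with $\ell(u)<\ell(w)$. By induction on the length, $ev_\rho H$ is finite dimensional. ∎

### 2.2. $p$-elliptic numbers

Let $W_i\subset W_0$ be the stabilizer of $\omega_i$, viewed as a reflection group on $V$. An integer *separates* $W_i$ if it divides more degrees of $W_0$ than of $W_i$. We call $m$ *$p$-elliptic* if each $W_i$ is separated by some $mp^j$, where $j\ge0$ may depend on $i$.

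**2.2.1. Proposition.** *The integer $m$ is $p$-elliptic iff one of the following holds:*

*(a) $mp^j$ is elliptic for some $j\ge0$;*

*(b) $p=2$, the type is $D_n$ with $n$ odd, $m\mid n$ and $1<m<n$.*

By (S1) and (S2), an elliptic number separates every $W_i$, since otherwise $W_i$ would contain an elliptic element. The rest of the proof is in section 5.

For equal parameters, let $m$ be the order of $t$ in $k^\times/q^{\mathbb Z}$. We call $t$ *positive* if $m<\infty$ and $t^m\in q^{\mathbb Z_{>0}}$.

**2.2.2. Corollary.** *For equal parameters, $L_\rho$ is finite dimensional iff $t$ is positive and $m$ is $p$-elliptic.*

*Proof :* The roots in $S_i$ are the $a=-\alpha+j\delta$ with $\alpha(\omega_i)>0$ and $j\ge1$. We have $\rho(a)=t^{-ht\,\alpha}q^j$. So $\nu_i=0$ unless $t$ is positive.

Let $t$ be positive. Put $g(d)=d_p$ if $m\mid d$, and $g(d)=0$ otherwise. The heights of the positive roots and the exponents form dual partitions. Hence
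$$\nu_i=\sum_{\alpha(\omega_i)>0}\bigl(g(ht\,\alpha+1)-g(ht\,\alpha)\bigr)=\sum_dg(d)-\sum_{d'}g(d'),$$
where $d$ and $d'$ run over the degrees of $W_0$ and $W_i$. The function $g$ is a combination, with positive coefficients, of the characteristic functions of the sets $mp^j\mathbb Z$. Each of these contributes nonnegatively by (S1). ∎

For $k=\mathbb C$ this recovers the criterion of [VV, thm. 2.8.1].

**2.2.3. Example.** Consider type $C^\vee C_n$. Let $t$ be the parameter of the short roots, let $t_1,t_2$ be those of $a_n$, and let $t_3,t_4$ be those of $a_0$. Take $\rho(a_n/2)=t_1$, and put
$$U=\{t_1t_2,\ q^{1/2}t_1t_3,\ q^{1/2}t_1t_4\}.$$
The sums telescope. The number $\nu_i$ is its analogue for $A_{n-1}$ (zero if $i=n$), plus a positive term for each $u\in U$ and $1\le j\le i$ with $ut^{n-j}\in q^{\mathbb Z_{>0}}$.

Put $d=m(n/m)_p$ if $t$ is positive and $m\mid n$, and $d=1$ otherwise. By section 5.1, $L_\rho$ is finite dimensional iff $ut^{n-j}\in q^{\mathbb Z_{>0}}$ for some $u\in U$ and some $1\le j\le d$.

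## 3. Spherical modules and Hessenberg varieties

### 3.1. Models

Fix $x\in T$. The set $R_0=\{a\in S;\ x(a)=1\}$ is a finite root system, and its Weyl group $W(R_0)$ lies in $W_x$. Let $R_1$ be the finite family of the functions $b$, where $(b,t)$ runs over the labels with $x(b)=t$.

Let $\tilde G$ be the connected reductive group with character lattice $\tilde X$ and roots $R_0$, over an algebraically closed field $\mathbb F$ unrelated to $k$. A *model* of $x$ is such a group together with a semisimple $\tilde G$-module $N$ whose nonconstant weights form the family $R_1$.

**3.1.1. Lemma.** *Every $x\in T$ has a model.*

*Proof :* If $\Delta$ has two root lengths, let $r\in\{2,3\}$ be the ratio of their squares, and take $\mathbb F$ of characteristic $r$. It suffices to show that, for $b\in R_1$, the simple module with extreme weight $b$ has only extreme and constant weights. We then let $N$ be the sum of these modules over the $W(R_0)$-orbits in $R_1$.

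The roots in $R_0$ have a common zero, so the gradient is injective on $b+\mathbb RR_0$. A non-extreme weight therefore has a strictly shorter gradient than $b$. So it is enough to place the gradients of all the weights in a lattice in which $\bar b$ is a shortest nonzero vector.

If $\Delta$ is simply laced or $\bar b$ is a short root, take the root lattice. If $b=a/2$, take $\mathbb Z^n$.

Finally, let $\bar b$ be long. Let $X'\subset\tilde X$ consist of the weights whose pairing with the coroot of each short $a\in R_0$ is divisible by $r$. It contains $b$. Multiplying the short roots in $R_0$ by $r$ gives a root datum on $X'$. By the isogeny theorem [S2, 9.6.5], the inclusion $X'\subset\tilde X$ comes from an isogeny $\tilde G\to G'$, and our module is pulled back from $G'$. So the gradients of its weights lie in the root lattice of $\Delta_{\rm long}\cup r\Delta_{\rm short}$, in which $\bar b$ is a short root. ∎

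Fix a model. Let $G\subset\tilde G$ be the kernel of $\delta/e$, a connected reductive group with character lattice $X$. For $u\in V$, let $Q_u\subset G$ be the parabolic subgroup with roots $\{a\in R_0;\ a(u)\ge0\}$. It preserves the subspace
$$N_u=\bigoplus_{b(u)>0}N_b.$$
For a point $v$ of $N$ over an extension field $F$ of $\mathbb F$, consider the Hessenberg scheme
$$\mathcal B_{v,u}=\{gQ_u;\ g^{-1}v\in N_u\}\subset(G/Q_u)_F.$$
If $u$ lies in an alcove $C$, we write $Q_C$, $N_C$ and $\mathcal B_{v,C}$. Let $\eta_C$ be the generic point of $N_C$.

An element $\gamma\in W_x$ preserves the root datum and the character of $N$. So it is induced by an automorphism of the model taking $N_C$ to $N_{\gamma C}$.

### 3.2. Crossing a wall

Let $\mathcal L_\mu$ be the line bundle of weight $\mu$ on $G/Q_C$. Define a ring homomorphism
$$cl:P\to K(G/Q_C)\otimes k,\qquad e^\mu\mapsto x(\mu)[\mathcal L_\mu].$$
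It factors through a finite dimensional quotient of the local ring $P_x$. So each $\xi\in G_0(\mathcal B_{v,C})$ defines a distribution at $x$ by
$$[\xi](f)=\chi(\xi\cdot cl(f)).$$
These distributions span a $P_x$-module. It is nonzero iff $\operatorname{ind}(\mathcal B_{v,C})\ne0$ in $k$.

Let $C$ and $C'=s_aC$ be adjacent alcoves, with $a>0$ on $C$. Let $u$ be an interior point of their common face. We define a map
$$\Psi:G_0(\mathcal B_{v,C})\to G_0(\mathcal B_{v,C'}).$$
The point $v$ gives a section of the vector bundle on $\mathcal B_{v,C}$ with fiber $N_C/N_u$. Its Koszul complex takes $\xi$ to a class $\xi'$ on the zero scheme, which is the preimage of $\mathcal B_{v,u}$. Let $\pi,\pi'$ be the projections from $G/Q_C$ and $G/Q_{C'}$ to $G/Q_u$. Put $\Psi\xi=\pi'^*\pi_*\xi'$. It is a class on a closed subscheme of $\mathcal B_{v,C'}$.

**3.2.1. Lemma.** *There are $g\in P_x^\times$ and $g'\in P_x$ such that $[\Psi\xi]\,s_a=[\xi](gD_a+g')$ for all $\xi$.*

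*Proof :* The weights of $N_C/N_u$ come from the labels $(b,t)$ of $a$ with $x(b)=t$. The Koszul class is $\prod(1-\mathcal L_{-b})=cl(\prod(1-te^{-b}))$. Thus $[\xi']=[\xi]\,g_1n_a$ for a unit $g_1$.

If $a\notin R_0$, then $\pi$ and $\pi'$ are the identity and $1-e^a$ is a unit. So $[\Psi\xi]=[\xi]\,gc_a$ for a unit $g$. Now use $c_as_a=D_a+c_a$.

If $a\in R_0$, the projection formula and Weyl's formula in rank one give $[\Psi\xi]=[\xi']\,\partial$, where
$$\partial f=(1+s_a)\bigl(f/(1-e^{\pm a})\bigr).$$
Put $\nabla=(1-e^a)^{-1}(s_a-1)$. According to the sign, $\partial s_a$ equals $1+\nabla$ or $1-e^a\nabla$. Since $D_a=n_a\nabla$, the claim follows. ∎

Put
$$I(v)=\{C;\ \operatorname{ind}(\mathcal B_{v,C})\ne0\text{ in }k\},\qquad\Sigma(v)=\{w^{-1}x;\ wA\in I(v)\}.$$
Let $\mathcal D_v\subset P^*$ be spanned by the distributions $[\xi]\,w$, with $w\in W$ and $\xi\in G_0(\mathcal B_{v,wA})$. Its support is $\Sigma(v)$. It is finite dimensional iff $I(v)$ is finite.

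**3.2.2. Proposition.** *(a) The space $\mathcal D_v$ is an $H$-submodule of $P^*$.*

*(b) If $v=\eta_{wA}$, then $\mathcal D_v=ev_{w^{-1}x}H$.*

*Proof :* Stability under $P$ and $\Omega$ is clear. For $a=wa_i$ we have $wD_{a_i}=D_aw$. So (a) follows from 3.2.1.

We prove (b). Put $C_0=wA$ and $B=Q_{C_0}$. For an alcove $C$, let $O_C\subset G/Q_C$ be the $B$-orbit of the base point. The scheme $U_C=\mathcal B_{v,C}\cap O_C$ is the generic fiber of
$$E_C=B\times_{B\cap Q_C}(N_{C_0}\cap N_C)\longrightarrow N_{C_0}.$$
Since $E_C$ is a vector bundle over an affine space, $G_0(U_C)$ is generated by the structure sheaf.

The base point lies in $\mathcal B_{v,C_0}$, and its distribution is $ev_x$. Applying the maps $\Psi$ to its class along a minimal gallery from $C_0$ to $C$ gives a class $\xi_C$. By 3.2.1, we have $[\xi_C]\,w'\in ev_{w^{-1}x}H$ whenever $w'A=C$.

We claim that $\xi_C$ comes from a class on $\mathcal B_{v,C}\cap\overline{O_C}$ whose restriction to $U_C$ is the structure sheaf. Consider a step $C,C'$ of the gallery. Then $a>0$ on $C_0$. So the map $N_{C_0}\cap N_C\to N_C/N_u$ is onto, with kernel
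$$N_{C_0}\cap N_u=N_{C_0}\cap N_{C'}.$$
The section defining $\xi'$ is therefore regular on $E_C$, and $\xi'$ restricts to the structure sheaf of its zero scheme.

If $a\notin R_0$, this zero scheme is $U_{C'}$. If $a\in R_0$, then $\pi$ maps $O_C$ isomorphically to an orbit $O$, and $\overline{O_C}\cap\pi^{-1}(O)=O_C$. Further, $O_{C'}$ is open and dense in $\pi'^{-1}(\overline O)$. The claim follows in both cases.

For $s\in W(R_0)$, right translation by $s$ identifies $\mathcal B_{v,sC}$ with $\mathcal B_{v,C}$. It preserves the associated elements of $\mathcal D_v$, and it takes the orbits $O_{sC}$ to all the Bruhat cells. By the claim and the localization sequence, the classes $\xi_{sC}$ generate $G_0(\mathcal B_{v,C})$. Hence $\mathcal D_v\subset ev_{w^{-1}x}H$. The reverse inclusion follows from (a). ∎

### 3.3. Classification for arbitrary parameters

Let $\lambda\in V$ be a cocharacter of the maximal torus of $G$. Let $Q^\lambda\subset G$ and $N^\lambda\subset N$ be given by the roots and weights whose gradient is $\ge0$ at $\lambda$. By the Hilbert–Mumford criterion, a vector is *stable* iff it lies in no $GN^\lambda$ with $\lambda\ne0$. Let $\eta$ be the generic point of $N$, and put
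$$Y_\lambda=\{gQ^\lambda;\ g^{-1}\eta\in N^\lambda\}.$$

**3.3.1. Theorem.** *Let $\mathcal S_x$ be the set of isomorphism classes of finite dimensional simple spherical modules supported in $Wx$.*

*(a) Taking supports identifies $\mathcal S_x$ with the set of finite minimal members of the family $\{\Sigma(\eta_C)\}_C$. The module with support $\Sigma(\eta_C)$ is dual to $\mathcal D_{\eta_C}$.*

*(b) If $p=0$, then $\mathcal S_x$ is in bijection with the $W_x$-orbits of irreducible components of $\bigcup_CGN_C$ that contain a stable vector.*

*(c) Assume that at some $u\in V$ the roots in $R_0$ vanish and all weights of $N$ are positive. Then $|\mathcal S_x|\le1$. Equality holds iff $\operatorname{ind}(Y_\lambda)=0$ in $k$ for all $\lambda\ne0$.*

*Proof :* Part (a) follows from 1.2.1 and 3.2.2.

The hyperplane arrangement defined by $R_0\cup R_1$ is finite, and each unbounded chamber contains a rational ray. Hence:

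$(*)$ any infinite set of alcoves contains some $C$ such that $Q_C\subset Q^\lambda$ and $N_C\subset N^\lambda$ for some $\lambda\ne0$.

We prove (b). There are finitely many sets $GN_C$, and they are closed and irreducible. As $p=0$, we have $C\in I(v)$ iff $v\in GN_C$. Thus $C'\in I(\eta_C)$ iff $GN_C\subset GN_{C'}$. So the minimal sets $\Sigma(\eta_C)$ correspond to the $W_x$-orbits of maximal sets $GN_C$.

It remains to show that a geometric point $v$ of $N_C$ is stable iff $I(v)$ is finite. If $I(v)$ is infinite, then $v$ is not stable by $(*)$. Conversely, let $v\in GN^\lambda$ with $\lambda\neq0$. By the Bruhat decomposition, after conjugating $v$ by $Q_C$ and $\lambda$ by $W(R_0)$, we have $v\in N_C\cap N^\lambda$. Then $v\in N_{C+j\lambda}$ for all $j\ge0$ with $j\lambda\in\Lambda$.

We prove (c). If $u\in\overline C$, then $N_C=N$. So $\mathcal B_{v,C}=G/Q_C$ has index $1$ for every $v$. Hence $\Sigma(\eta)$ is the only minimal set.

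If $I(\eta)$ is infinite, then $(*)$ gives $C\in I(\eta)$ and a proper map $\mathcal B_{\eta,C}\to Y_\lambda$. So $\operatorname{ind}(Y_\lambda)\ne0$ in $k$. Conversely, let $\lambda\ne0$ and $u+j\lambda\in\overline C$ with $j$ large. Then $Q_C\subset Q^\lambda$ and $N_C=N^\lambda$. So $\mathcal B_{\eta,C}$ is a bundle of flag varieties over $Y_\lambda$, and has the same index. There are infinitely many such $C$. ∎

## 4. Equal parameters and graded Lie algebras

From now on the parameters are equal.

### 4.1. $p$-stable gradings

Let $\mathfrak g=\bigoplus_{j\in\mathbb Z/m}\mathfrak g_j$ be a graded complex reductive Lie algebra. Let $\theta$ be the automorphism acting by $\zeta^j$ on $\mathfrak g_j$, and assume that $\theta$ is inner. Let $G$ be the connected group with Lie algebra $\mathfrak g_0$.

A *Cartan subspace* $\mathfrak c\subset\mathfrak g_1$ is a maximal commutative subspace consisting of semisimple elements. Any two are $G$-conjugate [Vi]. Let $\mathfrak l$ be the centralizer of $\mathfrak c$ in $\mathfrak g$. Let $\Gamma$ be the image of the normalizer $N_G(\mathfrak c)$ in $GL(\mathfrak l_0)$. It is finite if $\mathfrak l_0$ is abelian.

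We call the grading *$p$-stable* if:

1. $\mathfrak l_1=\mathfrak c$;
2. $\mathfrak l_0$ is abelian;
3. a Sylow $p$-subgroup of $\Gamma$ fixes no nonzero vector of $\mathfrak l_0$.

Such a $\mathfrak g$ is semisimple. The condition can be checked on each simple factor.

Let $t$ be positive and $x\in T$. Put
$$\Delta_x=\{\alpha\in\Delta;\ x(\alpha)\in\langle q,t\rangle\}.$$
Let $\mathfrak g^x$ be the reductive Lie algebra of rank $n$ with roots $\Delta_x$. Grade it by giving $\alpha$ the degree $j\in\mathbb Z/m$ if $x(\alpha)\in t^jq^{\mathbb Z}$.

**4.1.1. Theorem.** *We have $|\mathcal S_x|\le1$. Equality holds iff $t$ is positive and $\mathfrak g^x$ is $p$-stable.*

*Proof :* For the model we take $\mathbb F=\mathbb C$, and let $N$ be the $t$-eigenspace of $x$ in the loop Lie algebra of $\Delta$. Choose a homomorphism $val:k^\times\to\mathbb Q$ with $val(q)=1$. Define $u\in V$ by $\mu(u)=val(x(\mu))$. At $u$ the roots in $R_0$ vanish and the weights of $N$ equal $val(t)$.

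If $t$ is not positive, we can arrange that $val(t)\le0$. For $c\in C$ and $s\ge1$, the point $c'=u+s(c-u)$ satisfies $Q_{c'}=Q_C$ and $N_{c'}\supset N_C$. So every nonempty set $I(v)$ is infinite, and $\mathcal S_x=\emptyset$.

Let $t$ be positive. Then $N=\mathfrak g^x_1$ and 3.3.1(c) applies. Put $F=\mathbb C(N)$. For generic $s\in\mathfrak c$ we have $N=[\mathfrak g_0,s]\oplus\mathfrak l_1$. So $G\mathfrak c$ is dense, that is, $\eta$ is semisimple, iff condition 1 holds. There are three cases.

*Condition 1 fails.* Apply the graded Jacobson–Morozov theorem over $F$ to the nilpotent part of $\eta$, in the centralizer of its semisimple part. We get a nonzero cocharacter of $G_F$ which fixes the semisimple part and contracts the nilpotent part. Since $G_F$ is split, some $Y_\lambda$ with $\lambda\ne0$ has an $F$-point. Its index is $1$.

*Condition 1 holds and condition 2 fails.* The connected stabilizer $Z$ of $\eta$ is reductive over $F$ and is not a torus. For a Borel subgroup of $Z$, the sum of the positive coroots is a nonzero cocharacter $\mu$ fixing $\eta$. The parabolic subgroup of $G$ defined by $\mu$ depends only on the Borel subgroup. This gives an $F$-morphism from the variety of Borel subgroups of $Z$ to some $Y_\lambda$. The source has $\chi(\mathcal O)=1$, so $\operatorname{ind}(Y_\lambda)=1$.

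*Conditions 1 and 2 hold.* Then $Z$ is a torus. A geometric point of $Y_\lambda$ is a conjugate $\mu$ of $\lambda$ such that $\lim_{z\to0}\mu(z)\eta$ exists, taken modulo conjugation by its parabolic subgroup.

This limit is semisimple. Conjugating $\eta$ by the unipotent radical, we can make its part of positive weight commute with the limit. That part then vanishes, because $\eta$ is semisimple. So the point is represented by a cocharacter of $Z$. This cocharacter is unique, since two such representatives commute and have the same image in the Levi quotient.

Thus the geometric points of $Y_\lambda$ are the cocharacters of $Z$ conjugate to $\lambda$. The index of $Y_\lambda$ is the gcd of the sizes of their Galois orbits. These indices vanish in $k$ for all $\lambda\neq0$ iff a Sylow $p$-subgroup of the image of the Galois group fixes no nonzero cocharacter of $Z$.

It remains to identify this image with $\Gamma$. Let $\mathfrak c^\circ\subset\mathfrak c$ be the open set of elements with centralizer $\mathfrak l$. The map $G\times_{N_G(\mathfrak c)}\mathfrak c^\circ\to N$ is injective and dominant, hence birational. Its source has the connected Galois cover $(G/Z_G(\mathfrak c)^\circ)\times\mathfrak c^\circ$. On this cover the connected stabilizer is the constant torus $Z_G(\mathfrak c)^\circ$. The group of the cover is $N_G(\mathfrak c)/Z_G(\mathfrak c)^\circ$, which acts on this torus with image $\Gamma$. ∎

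### 4.2. Classification of spherical simple finite dimensional modules

For a root subsystem $\Delta'$, let $\check\rho_{\Delta'}$ be the half sum of its positive coroots. A grading of a simple Lie algebra with roots $\Delta$ is *principal* if $\theta$ is conjugate to $\check\rho_\Delta(\zeta)$. We call it *$p$-sporadic* if $\theta$ is conjugate to an entry of the following table.

| type | $p$ | $m$ | $\theta$ |
|---|---|---|---|
| $B_n$ | 2 | even divisor $\ge4$ of $2n-2$ | $\theta_{2,1}$ |
| $D_n$ | 2 | even divisor $\ge4$ of $n-2$ | $\theta_{2,2}$ |
| $E_7$ | 2 | 4 | $\iota\,\check\rho_{A_7}(\zeta)$ |
| $E_7$ | 2 | 8 | $\check\rho_{A_7}(\zeta)$ |
| $E_8$ | 2 | 14 | $\check\rho_{D_8}(\zeta)$ |
| $E_8$ | 3 | 9 | $\check\rho_{A_8}(\zeta)$ |

Here $\theta_{i,j}$ is conjugation by an orthogonal matrix whose eigenvalues $1$ and $-1$ have multiplicities $r+i$ and $r+j$, while each other $m$-th root of unity has multiplicity $r$. The element $\iota$ is the involution with fixed subalgebra of type $A_7$.

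The main result of the paper is the following classification.

**4.2.1. Theorem.** *There is no finite dimensional simple spherical module unless $t$ is positive. If $t$ is positive, these modules are in bijection, through their supports, with the $W$-orbits of points $x\in T$ such that $\Delta_x$ has rank $n$ and each simple factor of $\mathfrak g^x$ satisfies one of the following:*

*(a) its grading is principal, and $m$ is $p$-elliptic for its Weyl group;*

*(b) its grading is $p$-sporadic.*

By 4.1.1, we must show that (a) and (b) list the $p$-stable gradings of a simple Lie algebra. The gradings in (a) are $p$-stable by 2.2.2 and 4.1.1. The next lemma is the uniform part of the converse. Section 5 completes the proof.

**4.2.2. Lemma.** *Let $\mathfrak g$ be simple and $p$-stable, with Weyl group $W_0$.*

*(a) Let $\mathfrak k$ be a simple factor of $\mathfrak l$, whose $\theta$-orbit has length $d$. Then $\mathfrak k=\mathfrak{sl}_l$ with $l$ a power of $p$, and $\theta^d$ acts on $\mathfrak k$ as a lift of a Coxeter element. Further, $dl$ is a proper divisor of $m$.*

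*(b) The space $\mathfrak c$ is a nonzero maximal $\zeta$-eigenspace. In particular, $\mathfrak l$ is abelian iff $m$ is regular.*

*(c) If $m$ is regular, then it is $p$-elliptic. If moreover $p\nmid m$ or $m$ is elliptic, the grading is principal.*

*Proof :* (a) Put $\sigma=\theta^d$. The algebra $\mathfrak k^\sigma$ is a nonzero direct summand of $\mathfrak l_0$, and $\Gamma$ permutes the summands of this kind. So the stabilizer $\Pi$ of $\mathfrak k^\sigma$ in a Sylow $p$-subgroup fixes no nonzero vector of $\mathfrak k^\sigma$.

The elements of $\Pi$ are induced by automorphisms of $\mathfrak k$ commuting with $\sigma$. These act on the $\mathbb Z$-graded loop algebra of $(\mathfrak k,\sigma)$, see [Kac, ch. 8]. Its simple roots have positive degree, because $\mathfrak k^\sigma$ is abelian. So they are permuted by diagram automorphisms which preserve the Kac coordinates. The simple roots span the dual of $\mathfrak k^\sigma$ with a single, invariant, relation. Hence $\Pi$ is transitive on them.

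The diagram is therefore $A_{l-1}^{(1)}$, with $l$ a power of $p$ and with equal Kac coordinates. So $\sigma$ lifts a Coxeter element. On the orbit of $\mathfrak k$, the eigenvalues of $\theta$ are all the $dl$-th roots of unity. Thus $dl\mid m$. Finally $dl\ne m$, because $\mathfrak l_1$ is central in $\mathfrak l$.

(b) If $\mathfrak c=0$, then $\Gamma$ is connected, hence trivial, while $\mathfrak l_0=\mathfrak g_0\ne0$. So $\mathfrak c\neq0$.

Choose a $\theta$-stable Cartan subalgebra of $\mathfrak l$. Then $\theta$ acts on it by some $w\in W_0$, whose $\zeta$-eigenspace is $\mathfrak c$. Suppose that the $\zeta$-eigenspace of $w'$ contains $\mathfrak c$. Then $w'w^{-1}$ lies in the Weyl group of $\mathfrak l$. So $w'=w$ on the center of $\mathfrak l$, and $w'^d$ acts on the Cartan subalgebra of $\mathfrak k$ as a permutation of $l$ letters. Since $\zeta^d$ has order $m/d>l$, it is not an eigenvalue of this permutation. So the $\zeta$-eigenspace of $w'$ is $\mathfrak c$.

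(c) Now $w$ is regular, and $\mathfrak l_0$ is its fixed space. The image of $N_G(\mathfrak c)$ in $Z_{W_0}(w)$ contains a $p$-group $\Pi$ which fixes no nonzero vector of $\mathfrak l_0$.

Suppose that no $mp^j$ separates $W_i$. By (S1) and (S2) we may assume that $w\in W_i$, and then $Z_{W_i}(w)$ contains a Sylow $p$-subgroup of $Z_{W_0}(w)$. So a conjugate of $\Pi$ fixes $\omega_i\in\mathfrak l_0$, a contradiction. Thus $m$ is $p$-elliptic.

Let $T'$ be the torus with Lie algebra $\mathfrak l$ in the adjoint group. The $T'$-conjugacy classes of lifts of $w$ form a torsor under $T'_w=T'/(1-w)T'$. If $w$ is elliptic, there is only one class.

Assume that $p>0$ and $p\nmid m$. The classes of order dividing $m$ form a torsor under a finite subgroup of $T'_w$ killed by $m$. The group $\Pi$ fixes the class of $\theta$. It fixes no other point of this torsor, because $(T'_w)^\Pi$ is killed by $|\Pi|$. A Sylow $p$-subgroup of $Z_{W_0}(w)$ containing $\Pi$ has a fixed point there, since the cardinality is prime to $p$. So the class of $\theta$ is the unique fixed point of a Sylow subgroup.

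In both cases $\theta$ is unique up to conjugacy. The principal grading is $p$-stable, so $\theta$ is principal. ∎

### 4.3. A conjecture of Varagnolo and Vasserot

Let $t$ be positive, $m$ elliptic and $x=\rho$. Let $\mathbf G$ be the simply connected complex group of type $\Delta$, with center $\mathbf Z$. Let $v\in N$ be regular semisimple, with centralizer $\mathbf T_v$. In [VV] the variety $\mathcal B_{v,A}$ is written $\mathcal B^c_{v,1}$, and the finite group $\mathbf T_v^\theta/\mathbf Z$ is written $A_m^\circ$. Part (a) below is [VV, conj. 3.3.3].

**4.3.1. Proposition.** *(a) The variety $\mathcal B_{v,A}$ has $|A^\circ_m|$ points.*

*(b) The module $L_\rho$ is simple iff $|A_m^\circ|\ne0$ in $k$.*

*Proof :* We may replace $G$ by $\mathbf G^\theta$ and take $v$ in the Kostant section [VV, 3.1.3(d)]. Let $\mathbf B^-$ be the negative Borel subgroup. Then $Q_A=G\cap\mathbf B^-$, and $N_A$ is the part of $N$ of height $\le1$.

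Let $g\in G$ with $g^{-1}v\in N_A$. The vector $v$ is stable, since its orbit is closed and its stabilizer is finite. So all the simple root components of $g^{-1}v$ are nonzero. By Kostant's theorem [VV, 1.3.1], $g^{-1}v$ is $\mathbf B^-$-conjugate to a point of the section, and this point must be $v$.

Thus $g=sb$, with $s\in\mathbf T_v$ and $b\in\mathbf B^-$. The element $s^{-1}\theta(s)=b\theta(b)^{-1}$ is both semisimple and unipotent, so $s\in\mathbf T_v^\theta$. Hence $\mathbf T_v^\theta$ acts transitively on $\mathcal B_{v,A}$. The stabilizer is $\mathbf T_v\cap\mathbf B^-=\mathbf Z$, again by Kostant's theorem. This proves (a).

The scheme $\mathcal B_{\eta,A}$ is integral, so its index is $|A_m^\circ|$. By 3.3.1, $L_\rho$ is simple iff $\rho\in\Sigma(\eta)$. As $I(\eta)$ is $W_x$-stable, this means that $A\in I(\eta)$. ∎

In characteristic zero, (b) is Cherednik's theorem [C1]. In characteristic $3$, simplicity already fails for $G_2$ with $m=3$, where $|A_m^\circ|=3$.

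## 5. Computations

We finish the proofs of 2.2.1 and 4.2.1. Put $[d]=(y^d-1)/(y-1)$. An integer $d$ separates $W_i$ iff the cyclotomic polynomial $\Phi_d$ divides the ratio of the Poincaré polynomials of $W_0$ and $W_i$. When classifying gradings we may assume that $m>1$, by 4.2.2(c).

### 5.1. Type $A$

Let $\mathfrak g=\mathfrak{sl}_l$. The ratio for $W_i$ is a Gaussian binomial coefficient. It is divisible by $\Phi_d$ iff $(i\bmod d)>(l\bmod d)$. Taking $i=1$, we see that a $p$-elliptic $m$ divides $l$.

Let $m\mid l$ and put $d=m(l/m)_p$. Then $d$ separates $W_i$ for $i<d$. If $d<l$, no $mp^j$ separates $W_d$. So $m$ is $p$-elliptic iff $l=mp^j$ for some $j$.

Consider a $p$-stable grading. The traceless part of the projection of $\mathbb C^l$ onto the kernel of $\mathfrak c$ is a $\Gamma$-fixed element of $\mathfrak l_0$. So this kernel is zero, and a generic element of $\mathfrak c$ is invertible. It permutes cyclically the $m$ eigenspaces of a lift of $\theta$ to $GL_l$. These have the same dimension, so the grading is principal.

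### 5.2. Types $B$, $C$, $D$

*The numbers.* In types $B_n$ and $C_n$, the elliptic numbers are the even divisors of $2n$. The ratios for $B_{n-1}$ and $A_{n-1}$ are $[2n]$ and $\prod_{j=1}^n(1+y^j)$. So a $p$-elliptic $m$ divides $2n$, and some $mp^j$ is even. Either $m$ is elliptic, or $m$ is odd, $p=2$ and $2m$ is elliptic.

In type $D_n$, the elliptic numbers are the even divisors of $n$ and the divisors of $2n-2$ not dividing $n-1$. The ratio for $D_{n-1}$ is $[n](1+y^{n-1})$. So if $m$ is $p$-elliptic and no $mp^j$ is elliptic, then $m$ is an odd divisor of $n$. The ratio for $A_{n-1}$ is $\prod_{j=1}^{n-1}(1+y^j)$, which forces $p=2$ and $m<n$. As no $2^jm$ is elliptic, $n$ is odd and $m>1$.

Conversely, take $m$ as in 2.2.1(b). The ratio for $A_{n-1}$ has the factor $1+y^m$. The ratio for $A_{i-1}\times D_{n-i}$ is
$$\begin{bmatrix}n\\ i\end{bmatrix}\prod_{j=n-i}^{n-1}(1+y^j).$$
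If $m\nmid i$, then $\Phi_m$ divides the binomial coefficient. If $m\mid i$, then some $\Phi_{2^jm}$ divides $1+y^{n-i}$. So $m$ is $2$-elliptic.

*The gradings.* Consider a $p$-stable grading. Lift $\theta$ to an isometry of determinant $1$ of the natural module. Its eigenvalues lie in one coset of the group of $m$-th roots of unity. Let $E$ be the kernel of $\mathfrak c$. As in 5.1, all elements of this coset have the same multiplicity $r$ on $E^\perp$. By 4.2.2(b), $\mathfrak l$ is the sum of an abelian algebra and of $\mathfrak{so}(E)$ or $\mathfrak{sp}(E)$.

Suppose that $\xi\ne\pm1$ is an eigenvalue on $E$. The operator equal to $1$ on $E_\xi$, to $-1$ on $E_{\xi^{-1}}$ and to $0$ elsewhere is a $\Gamma$-fixed element of $\mathfrak l_0$. This is impossible, so $E=E_1\oplus E_{-1}$. Since $\mathfrak l_0$ is abelian, $E=0$ in type $C$, and $\dim E_{\pm1}\le2$ in types $B$ and $D$.

If $\dim E\le2$, then $m$ is regular. By 4.2.2(c) and the lists above, the only case left is $D_n$ with $p=2$ and $m$ an even divisor of $n-1$. There $\dim E=2$ and $r$ is even, so $\theta=\pm1$ on $E$. This determines $\theta$ up to conjugacy, so it is principal.

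If $\dim E\ge3$, then $\theta$ is $\theta_{2,1}$ or $\theta_{2,2}$. By 4.2.2(a), $p=2$ and $m\ge4$ is even. In type $B_n$ we get $rm=2n-2$. In type $D_n$ we get $rm=2n-4$, with $r$ even because $\det\theta=1$. These are the first two rows of the table.

Conversely, these gradings are $2$-stable. Write the natural module as $E$ plus $r$ orthogonal blocks. Each block has a basis $(v_i)_{i\in\mathbb Z/m}$ with $\theta v_i=\zeta^iv_i$ and $(v_i,v_j)=(-1)^i\delta_{i+j,0}$. The shifts $v_i\mapsto v_{i+1}$ of the blocks span a Cartan subspace $\mathfrak c$. We have $\mathfrak l_1=\mathfrak c$ and $\mathfrak l_0=\mathfrak{so}(E_1)\oplus\mathfrak{so}(E_{-1})$.

Consider the isometry equal to $-1$ on one block, to $1$ on the others, and to a reflection on each of $E_{\pm1}$. It has determinant $1$ on the $\pm1$-eigenspaces of $\theta$, so it lies in $G$. It fixes $\mathfrak c$ and acts by $-1$ on $\mathfrak l_0$.

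### 5.3. Exceptional types

*The numbers.* In the following cases every integer separating the given subgroup is elliptic.

| pair | ratio |
|---|---|
| $G_2\supset A_1$ | $[6]$ |
| $F_4\supset B_3$ | $[8][12]/[4]$ |
| $E_6\supset D_5$ | $[9][12]/[4]$ |
| $E_8\supset E_7$ | $[20][24][30]/([6][10])$ |

In type $E_7$, the subgroup $E_6$ is separated by the elliptic numbers $2,6,14,18$ and by $7,10$. Let $m$ be $p$-elliptic. If $mp^j=7$, then the number $mp^{j'}$ separating $A_6$ must be $14$. If $mp^j=10$, then $m=2$, since no multiple of $5$ separates $D_6$. This completes the proof of 2.2.1. ∎

*The gradings, for regular $m$.* The regular numbers $m>1$ which are not elliptic are $2,4,8$ in type $E_6$ and $3,7,9$ in type $E_7$. If such an $m$ is $p$-elliptic, then $p=3$ in the first case and $p=2$ in the second. So $p\nmid m$, and 4.2.2(c) applies.

*The gradings, for non-regular $m$.* By 4.2.2, $m$ divides a degree and is not prime. The remaining cases are listed below, with an element $w$ whose $\zeta$-eigenspace is maximal.

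| type | $m$ | $w$ | roots of $\mathfrak l$ |
|---|---|---|---|
| $E_7$ | $4,8,12$ | normalizes $D_4$, and acts on it as a regular element of order $m$ of $W(F_4)$ | $A_1^3$, in $3,2,1$ orbits |
| $E_7$ | $10$ | $-1$ times a Coxeter element of $A_4$ | $A_2$ |
| $E_8$ | $9,18$ | $\pm1$ times a regular element of order $9$ of $E_6$ | $A_2$ |
| $E_8$ | $14$ | $-1$ times a Coxeter element of $A_6$ | $A_1$ |

By 4.2.2(a), $m=10$ is excluded because $3\nmid10$, and $m=18$ is excluded because $w$ acts on $A_2$ by an outer automorphism.

In the other cases, 4.2.2(a) determines $p$. It also shows that $\theta$ lifts an element of $W(\mathfrak l)w$ whose $d$-th power is a Coxeter element on each factor $\mathfrak k$. Such elements are conjugate. They are elliptic, since $w$ fixes no nonzero vector of the center of $\mathfrak l$. So each case has at most one $p$-stable grading.

The last four rows of the table in 4.2 are of this form. Indeed, by Kostant, $\check\rho_{\Delta'}(\zeta)$ lifts a Coxeter element of $\Delta'$ when $m$ is the Coxeter number of $\Delta'$. For $\Delta'=A_7,D_8,A_8$, the characteristic polynomials are $\Phi_8\Phi_4\Phi_2$, $\Phi_{14}\Phi_2^2$ and $\Phi_9\Phi_3$. For $m=4$, the automorphism is $\iota$ times the square of the one for $m=8$. Since $\iota$ acts by $-1$ on the root vectors of $\mathfrak l$, it induces a nontrivial involution on each of the three factors. So conditions 1 and 2 hold in all four rows.

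It remains to test condition 3. Let $\mathbf L$ be the Levi subgroup with Lie algebra $\mathfrak l$ in the simply connected group, and let $Z(\mathbf L)$ be its center. By Steinberg's connectedness theorem, $Z_G(\mathfrak c)=\mathbf L^\theta$.

Each orbit of factors $\mathfrak k$ gives a $\theta$-fixed element of $\mathbf L/Z(\mathbf L)$ which acts on $\mathfrak k^\sigma$ as an $l$-cycle. A product $g$ of these elements lifts to $\mathbf L^\theta$ iff $g^{-1}\theta(g)\in(\theta-1)Z(\mathbf L)$. The latter group contains $Z(\mathbf L)^\circ$, because $\theta$ fixes no nonzero vector of the center of $\mathfrak l$.

In type $E_8$ the group $Z(\mathbf L)$ is connected. So the $l$-cycle lifts, and both gradings are $p$-stable.

In type $E_7$, let $\beta_1,\beta_2,\beta_3$ be the positive roots of $\mathfrak l$. The torsion of the weight lattice modulo these roots has order $2$, and is generated by the minuscule weight $(\beta_1+\beta_2+\beta_3)/2$. So $\pi_0(Z(\mathbf L))$ has order $2$, and each $\check\beta_i(-1)$ is nontrivial in it. The $2$-cycle of an orbit has $g^{-1}\theta(g)=\check\beta_i(-1)$ for some $i$. Hence $\mathbf L^\theta$ acts on $\mathfrak l_0$ by the even sign changes.

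For $m=4$ and $8$ we have $\dim\mathfrak l_0=3$ and $2$, so the grading is $2$-stable.

For $m=12$ we have $\dim\mathfrak l_0=1$, and $\mathbf L^\theta$ acts trivially. The basic invariant of degree $12$ is nonzero on the line $\mathfrak c$, so $N_G(\mathfrak c)$ is generated by $\mathbf L^\theta$ and a lift of $\theta$. Thus $\Gamma$ is trivial, and the grading is not $p$-stable. This completes the proof of 4.2.1. ∎
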